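\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Three frequencies and Plus space]{Three frequencies, additive measures and Plus space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lu's characterization of the spectral additive measures of Lebesgue type, which includes the non-spectrality of the Plus space. Parseval's identity produces three frequencies whose first coordinates lie in a closed unit interval, and the orthogonality of these three already forces the arithmetic condition. No periodicity theorem or spectral gap estimate is needed, and the Plus space is not a separate case. The same argument finds all spectra. Independently, we shorten the proof of Lu's inequality between the lower frame bound and the essential spectral gaps.
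\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measure and Plus space}
Let $\mu$ be a Borel probability measure on $\R^n$, and put
\[
e_\lambda(x)=e^{2\pi i\lambda\cdot x},\qquad \widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x).
\]
A countable set $\Lambda\subset\R^n$ is an \textit{orthogonal set} of $\mu$ if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$. Equivalently, $\widehat\mu$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. If these functions are also complete, then $\Lambda$ is a \textit{spectrum} and $\mu$ is a \textit{spectral measure}. The subject goes back to Fuglede \cite{Fug74} for Lebesgue measure on a domain, and to Jorgensen and Pedersen \cite{JP98} for singular measures.

Following work of Lev \cite{Lev18} on Fourier frames, Lai, Liu and Prince \cite{LLP21} considered measures carried by the two coordinate axes. The basic examples are the \textit{additive measures of Lebesgue type}
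\begin{equation}\label{eq:rho}
\rho_{t_1,t_2}=\frac12\big(\mathcal L_{[t_1,t_1+1]}\times\delta_0+\delta_0\times\mathcal L_{[t_2,t_2+1]}\big),\qquad t_1,t_2\in\R,
\end{equation}
where $\mathcal L_I$ is Lebesgue measure on $I$. When $t_1=t_2=-\frac12$, the space $L^2(\rho_{t_1,t_2})$ is known as the \textit{Plus space}. Their work led to the following problem.

\medskip
\noindent\textbf{(Q): For which $t_1,t_2$ does $\rho_{t_1,t_2}$ have a spectrum?}
\medskip

For $t_1=t_2$, Ai, Lu and Zhou \cite{ALZ23} treated the rational values other than $-\frac12$, and Kolountzakis and Wu \cite{KW25} the irrational ones.

\begin{thmA}[\cite{ALZ23,KW25}]
For $t\ne-\frac12$, the measure $\rho_{t,t}$ is spectral exactly when $2t$ is an integer.
\end{thmA}

The complete answer is due to Lu \cite[Theorem 1.7]{Lu25}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
The measure $\rho_{t_1,t_2}$ in \eqref{eq:rho} is spectral if and only if at least one of the numbers
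\[
k_{1}:=t_1-t_2,\qquad k_{-1}:=t_1+t_2+1
\]
is a nonzero integer. In particular, the Plus space has no orthogonal basis of exponentials.
\end{thm}

Lu's proof starts from two estimates relating frame bounds to spectral gaps, and settles the Plus space first. In the remaining cases it shows that a projection of the spectrum has finite local complexity. It then obtains periodicity as in \cite{KW25}, which rests on a theorem of Iosevich and Kolountzakis \cite{IK13}, and ends with a case analysis.

Kolountzakis and Lai \cite{KL25} found another proof for the Plus space, using tempered distributions. Kolountzakis, Shi and Wu \cite{KSW25} reproved Theorem \ref{thm:main} and extended it to segments of unequal lengths, which we do not consider here. Their argument uses \cite{KL25}, finite complexity and periodicity, followed by a classification of periodic tilings. Weighted segments are studied by Wu \cite{Wu26}.

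Our proof uses only three points of the spectrum. The new ingredient is Lemma \ref{lem:three}: the first coordinates of three orthogonal frequencies are spread over a length of at least $1$, and equality forces the condition of Theorem \ref{thm:main}. Parseval's identity then shows that equality occurs in every spectrum. Apart from this identity, we need only the Fourier basis of an interval, Plancherel's theorem and one-variable calculus.

The proof also recovers the description of the spectra given in \cite{KSW25}. We call a pair $(\eps,d)\in\{1,-1\}\times(0,1)$ \textit{admissible} if
\[
k_\eps\in\Z\quad\text{and}\quad k_\eps d\in\tfrac12+\Z,
\]
and we write
\[
\Lambda_{\eps,d}=\{(x,\eps x):x\in\Z\cup(d+\Z)\}.
\]

\begin{cor}\label{cor:spectra}
The spectra of $\rho_{t_1,t_2}$ are precisely the translates of the sets $\Lambda_{\eps,d}$ with $(\eps,d)$ admissible.
\end{cor}

\subsection{Frame bound and spectral gap}
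Let $\Lambda=\{\lambda_k\}_{k\in\Z}\subset\R$ be listed in increasing order. Its \textit{essential minimal} and \textit{essential maximal spectral gaps}, introduced in \cite{Lu25}, are
\[
g_{\min}(\Lambda)=\liminf_{|k|\to\infty}(\lambda_k-\lambda_{k-1}),\qquad
g_{\max}(\Lambda)=\limsup_{|k|\to\infty}(\lambda_k-\lambda_{k-1}).
\]
The starting point of Lu's approach to \textbf{(Q)} is the following inequality \cite[Theorem 1.1]{Lu25}, in which $0\cdot\infty$ is read as $0$. We do not use it. We include a short proof because it is of independent interest.

\begin{thm}\label{thm:gap}
Let $\mu$ be a Borel probability measure on $\R$ with $|\widehat\mu(\xi)|\le C/|\xi|$ for all $\xi\neq0$. If $A>0$ and
\[
\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle_{L^2(\mu)}|^2\ge A\|f\|_{L^2(\mu)}^2\qquad\text{for all }f\in L^2(\mu),
\]
then $g_{\min}(\Lambda)\,g_{\max}(\Lambda)\le C^2\pi^2/A$.
\end{thm}

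Section 2 contains the lemma on three frequencies. In Section 3 we deduce Theorem \ref{thm:main} and Corollary \ref{cor:spectra}. Section 4, which is independent of the others, proves Theorem \ref{thm:gap}.

\section{Three orthogonal frequencies}

In this section we use orthogonality only. Write $\rho=\rho_{t_1,t_2}$ and $c_j=t_j+\frac12$, so that $k_\eps=c_1-\eps c_2$. Let
\[
S(x)=\frac{\sin\pi x}{\pi x},\qquad S(0)=1.
\]
The function $S$ is even and continuous, it decreases strictly from $1$ to $0$ on $[0,1]$, and its zeros are the nonzero integers. We have
\[
\widehat\rho(u,v)=\tfrac12\big(e^{-2\pi ic_1u}S(u)+e^{-2\pi ic_2v}S(v)\big).
\]
Hence the difference $(u,v)$ of two distinct points of an orthogonal set satisfies
\begin{equation}\label{eq:orth}
S(u)=-\chi(u,v)\,S(v),\qquad\text{where }\chi(u,v):=e^{2\pi i(c_1u-c_2v)}.
\end{equation}
In particular $|S(u)|=|S(v)|$.

The idea of the next proof is that the phases $\chi$ cancel around a triangle, as in Bargmann's triple product \cite{Bar64}. Its first step is a weaker form of \cite[Lemma 4.1]{Lu25}, and its last step also appears in the proof of \cite[Proposition 4.5]{Lu25}.

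\begin{lem}\label{lem:three}
Let $p,q,r$ be distinct points of an orthogonal set of $\rho$ whose first coordinates satisfy $p_1\le q_1\le r_1\le p_1+1$. Then there is an admissible pair $(\eps,d)$ such that
\[
q-p=d\,(1,\eps),\qquad r-q=(1-d)(1,\eps).
\]
In particular, $r_1=p_1+1$.
\end{lem}

\begin{proof}
Name the two vectors $q-p$ and $r-q$ as $(u,v)$ and $(u',v')$, in such an order that $u\le u'$. Then
\[
0\le u\le u'\le 1-u,
\]
and \eqref{eq:orth} holds at $(u,v)$, at $(u',v')$ and at $(u+u',v+v')$.

\smallskip
\textit{Step 1: the shorter difference lies on a diagonal.}
Since $u\le\frac12$, we have $|S(v)|=S(u)\ge\frac2\pi$. Thus $\pi|v|\cdot\frac2\pi\le|\sin\pi v|\le1$, that is, $|v|\le\frac12$. The strict monotonicity of $S$ now gives $v=\eps u$ with $\eps\in\{1,-1\}$. Moreover $u>0$, because $(u,v)\neq(0,0)$. As $S(u)=S(v)>0$, equation \eqref{eq:orth} gives $\chi(u,v)=-1$.

\smallskip
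\textit{Step 2: so does the other one.}
Multiply \eqref{eq:orth} at $(u+u',v+v')$ by the complex conjugate of \eqref{eq:orth} at $(u',v')$. This gives
\[
S(u')S(u+u')=\chi(u,v)\,S(v')S(v+v')=-S(v')S(v+v').
\]
The left side is nonnegative, since $u'$ and $u+u'$ lie in $[0,1]$. So $S$ has a zero in the closed interval with endpoints $v'$ and $v+v'$. Therefore $v'$ is within distance $u\le\frac12$ of a nonzero integer, and consequently
\[
|\sin\pi v'|\le\sin\pi u,\qquad |v'|\ge1-u.
\]
Together with $u'\le 1-u$, this yields
\[
S(1-u)\le S(u')=|S(v')|\le\frac{\sin\pi u}{\pi|v'|}\le\frac{\sin\pi u}{\pi(1-u)}=S(1-u).
\]
Equality holds throughout, so $u'=1-u=|v'|$. Now $|S(v+v')|=S(1)=0$, whence $|v+v'|\ge1=|v|+|v'|$. Thus $v$ and $v'$ have the same sign, and $v'=\eps u'$. We have shown that $q-p$ and $r-q$ have the stated form, with $d=q_1-p_1\in(0,1)$.

\smallskip
\textit{Step 3: admissibility.}
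The numbers $S(d)$ and $S(1-d)$ are nonzero, so \eqref{eq:orth} at $q-p$ and at $r-q$ reads
\[
e^{2\pi ik_\eps d}=-1,\qquad e^{2\pi ik_\eps(1-d)}=-1.
\]
The first equation says that $k_\eps d\in\frac12+\Z$, and the product of the two says that $k_\eps\in\Z$.
\end{proof}

\section{Spectrality of the additive measures}

In this section we show that every spectrum contains three points to which Lemma \ref{lem:three} applies, and then that every admissible pair gives a spectrum. The identity \eqref{eq:parseval} below is \cite[Lemma 5.2]{KW25}; see also \cite{LLP21}. Integrating such an identity is a standard way to count frequencies.

\begin{lem}\label{lem:count}
Let $\Lambda$ be a spectrum of $\rho$. Then for every $x\in\R$,
\[
N(x):=\#\{(\lambda_1,\lambda_2)\in\Lambda:x<\lambda_1\le x+1\}=2.
\]
\end{lem}

\begin{proof}
By the last assertion of Lemma \ref{lem:three}, $N\le2$ everywhere.

Fix $\xi\in\R$. Let $f(x,0)=e^{2\pi i\xi x}$ on the horizontal segment and $f=0$ on the vertical one. (The segments share at most one point, which is a null set.) Then $\|f\|_{L^2(\rho)}^2=\frac12$ and $|\langle f,e_\lambda\rangle|=\frac12|S(\lambda_1-\xi)|$, so Parseval's identity gives
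\begin{equation}\label{eq:parseval}
\sum_{\lambda\in\Lambda}S(\lambda_1-\xi)^2=2.
\end{equation}
Integrating over $0<\xi\le1$, we obtain
\[
2=\sum_{\lambda\in\Lambda}\int_{\lambda_1-1}^{\lambda_1}S(x)^2\,dx=\int_\R N(x)S(x)^2\,dx.
\]
By Plancherel's theorem $\int_\R S^2=1$. Since $N\le2$ and $S^2>0$ almost everywhere, it follows that $N=2$ almost everywhere. But $N=\sum_{\lambda\in\Lambda}\mathbf 1_{[\lambda_1-1,\lambda_1)}$ is a locally finite sum of right-continuous functions, so $N=2$ everywhere.
\end{proof}

The sets $\Lambda_{\eps,d}$ come from the known spectra of two intervals of equal length \cite{La01}, and they occur in \cite{LLP21,ALZ23,KW25,Lu25,KSW25}. The following verification is the usual splitting into sums and differences.

\begin{prop}\label{prop:suff}
If $(\eps,d)$ is admissible, then $\Lambda_{\eps,d}$ is a spectrum of $\rho$.
\end{prop}

\begin{proof}
Let $H=L^2([-\frac12,\frac12])$. Parametrizing the two segments gives a unitary map
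\[
U:L^2(\rho)\to H\oplus H,\qquad (Uf)(s)=\tfrac1{\sqrt2}\big(f(c_1+s,0),\,f(0,c_2+\eps s)\big),
\]
and
\[
Ue_{(x,\eps x)}=\frac{e^{2\pi i\eps c_2x}}{\sqrt2}\,\big(e^{2\pi ik_\eps x}e_x,\;e_x\big).
\]
By admissibility, $e^{2\pi ik_\eps x}$ equals $1$ for $x\in\Z$ and $-1$ for $x\in d+\Z$. Both $\{e_x\}_{x\in\Z}$ and $\{e_x\}_{x\in d+\Z}$ are orthonormal bases of $H$. Hence the vectors $Ue_{(x,\eps x)}$ with $x\in\Z$ form an orthonormal basis of the subspace $\{(h,h):h\in H\}$, and those with $x\in d+\Z$ form an orthonormal basis of its orthogonal complement $\{(-h,h):h\in H\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\Lambda$ be a spectrum of $\rho$ and let $p\in\Lambda$. By Lemma \ref{lem:count} there are distinct $q,r\in\Lambda$ with $p_1<q_1\le r_1\le p_1+1$. Lemma \ref{lem:three} then provides an admissible pair $(\eps,d)$. So $k_\eps$ is an integer, and it is nonzero because $k_\eps d\in\frac12+\Z$.

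Conversely, if $k_\eps$ is a nonzero integer, then $\big(\eps,\frac1{2|k_\eps|}\big)$ is admissible, and $\rho$ is spectral by Proposition \ref{prop:suff}.

For the Plus space we have $k_1=k_{-1}=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:spectra}}]
A translate of a spectrum is a spectrum, so all the listed sets are spectra by Proposition \ref{prop:suff}.

Now let $\Lambda$ be any spectrum. By Lemma \ref{lem:count} we can list it as $\{p^{(j)}\}_{j\in\Z}$ with nondecreasing first coordinates, and then $p^{(j+2)}_1\le p^{(j)}_1+1$ for all $j$. Lemma \ref{lem:three} gives admissible pairs $(\eps_j,d_j)$ with
\[
p^{(j+1)}-p^{(j)}=d_j(1,\eps_j),\qquad p^{(j+2)}-p^{(j+1)}=(1-d_j)(1,\eps_j).
\]
Comparing these equations for $j$ and $j+1$, we get $\eps_{j+1}=\eps_j$ and $d_{j+1}=1-d_j$. Hence $\Lambda=p^{(0)}+\Lambda_{\eps_0,d_0}$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

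As in \cite{Lu25}, we test the frame inequality at the midpoints of long gaps. The numerical and Taylor series estimates used there are replaced by the standard proof that $x\sum_{\ell\ge0}(x+\ell)^{-2}$ is decreasing for $x>0$; see \cite{Alz01} for results of this type.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gap}}]
We may assume that $g_{\min}(\Lambda)>0$. Take $0<a\le b$ with $a<g_{\min}(\Lambda)$ and $b<g_{\max}(\Lambda)$. There is a finite set $F$ such that distinct points of $\Lambda\setminus F$ are at least $a$ apart. There are also infinitely many gaps of $\Lambda$ longer than $b$, and their midpoints $\xi_j$ satisfy $|\xi_j|\to\infty$.

On either side of $\xi_j$, the successive points of $\Lambda\setminus F$ are at distances at least $\frac b2+\ell a$ from $\xi_j$, for $\ell=0,1,2,\dots$. Apply the hypothesis to $f=e_{\xi_j}$ and let $j\to\infty$. The contribution of $F$ tends to $0$, so
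\[
A\le 2C^2\sum_{\ell=0}^\infty\frac1{(\frac b2+\ell a)^2}.
\]
The function $h(t)=t/(1-e^{-t})$ is increasing for $t>0$, since $1/h(t)=\int_0^1e^{-ts}\,ds$. Using $y^{-2}=\int_0^\infty te^{-yt}\,dt$ and $a\le b$, we find
\begin{align*}
ab\sum_{\ell=0}^\infty\frac1{(\frac b2+\ell a)^2}
&=\int_0^\infty e^{-t/2}\,h\Big(\frac{at}b\Big)\,dt\\
&\le\int_0^\infty e^{-t/2}h(t)\,dt=\sum_{\ell=0}^\infty\frac1{(\frac12+\ell)^2}=\frac{\pi^2}2.
\end{align*}
Thus $ab\le C^2\pi^2/A$. Letting $a\uparrow g_{\min}(\Lambda)$ and $b\uparrow g_{\max}(\Lambda)$ finishes the proof.
\end{proof}

\begin{thebibliography}{KSW25}

\bibitem[ALZ23]{ALZ23} W.-H. Ai, Z.-Y. Lu and T. Zhou, \textit{The spectrality of symmetric additive measures}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 783--793.

\bibitem[Alz01]{Alz01} H. Alzer, \textit{Mean-value inequalities for the polygamma functions}, Aequationes Math. \textbf{61} (2001), 151--161.

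\bibitem[Bar64]{Bar64} V. Bargmann, \textit{Note on Wigner's theorem on symmetry operations}, J. Math. Phys. \textbf{5} (1964), 862--868.

\bibitem[Fug74]{Fug74} B. Fuglede, \textit{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem[IK13]{IK13} A. Iosevich and M. N. Kolountzakis, \textit{Periodicity of the spectrum in dimension one}, Anal. PDE \textbf{6} (2013), 819--827.

\bibitem[JP98]{JP98} P. E. T. Jorgensen and S. Pedersen, \textit{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem[KL25]{KL25} M. N. Kolountzakis and C.-K. Lai, \textit{Non-spectrality of some piecewise smooth curves and unions of line segments}, arXiv:2507.00581.

\bibitem[KSW25]{KSW25} M. N. Kolountzakis, R. Shi and S. Wu, \textit{Spectra for finite unions of line segments}, arXiv:2512.19872.

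\bibitem[KW25]{KW25} M. N. Kolountzakis and S. Wu, \textit{Spectrality of a measure consisting of two line segments}, arXiv:2501.11367.

\bibitem[La01]{La01} I. \L aba, \textit{Fuglede's conjecture for a union of two intervals}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2965--2972.

\bibitem[LLP21]{LLP21} C.-K. Lai, B. Liu and H. Prince, \textit{Spectral properties of some unions of linear spaces}, J. Funct. Anal. \textbf{280} (2021); arXiv:2005.13802.

\bibitem[Lev18]{Lev18} N. Lev, \textit{Fourier frames for singular measures and pure type phenomena}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2883--2896.

\bibitem[Lu25]{Lu25} Z.-Y. Lu, \textit{Frame bound, spectral gap and Plus space}, arXiv:2505.22136.

\bibitem[Wu26]{Wu26} S. Wu, \textit{Spectrality of weighted measures on two line segments}, arXiv:2609.27364.

\end{thebibliography}

\end{document}
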